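\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mu}{\mathcal{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pa}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{On the infinitesimal structure of the generalized Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Wasserstein distances $W_p^{a,b}$ compare measures of different masses, by charging both for transport and for creation or removal of mass. Piccoli and Rossi proved that $W_1^{1,1}$ is the flat metric, and that $W_2^{a,b}$ satisfies a Benamou-Brenier formula for compactly supported densities on $\R^d$.

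These results concern a pair of measures. We prove versions that hold along every absolutely continuous curve of measures, at almost every time. The underlying space is any complete separable metric space, and the measures are only required to be finite on bounded sets. We show that:\\
1) for $1\le p\le\infty$, the speed of a curve is a weighted flat norm of its derivative;\\
2) for $1<p\le\infty$, the absolutely continuous curves are exactly the solutions of the transport equation with source, and the speed is the least cost of a velocity and a source. This fails for $p=1$;\\
3) for $1\le p\le\infty$, the least action between two measures is the generalized Wasserstein distance built on the length distance of the space. For $p>1$, the Benamou-Brenier formula therefore holds exactly on length spaces.\\
The case $p=\infty$ contains the L\'evy-Prokhorov metric.
\end{abstract}

\section{Introduction}

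Wasserstein distances are tied to the transport equation in two ways. The Benamou-Brenier formula \cite{BB} expresses the distance between two measures as a least action. A finer theorem \cite[Theorem 8.3.1]{AGS} says that every absolutely continuous curve of probability measures solves a transport equation, and that its speed is the least norm of an admissible velocity. The differential calculus on Wasserstein spaces rests on this second statement.

When mass is created or removed, the relevant equation is
\begin{equation}\label{pde}
\partial_t\mu_t+\nabla\cdot(v_t\mu_t)=h_t .
\end{equation}
To study it, Piccoli and Rossi \cite{PR14,PR} introduced the generalized Wasserstein distance $W_p^{a,b}=(T_p^{a,b})^{1/p}$, where\footnote{Here $W_p^p$ is the least value of $\int|x-y|^p\,d\gamma$ over measures $\gamma$ with the given marginals. This is the normalization under which the Benamou-Brenier formula of \cite{PR} holds. The arXiv text of \cite{PR} defines $W_p$ with a different power of the mass. We treat that normalization in Section \ref{s-cons}.}
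\begin{equation}\label{e-T}
T_p^{a,b}(\mu,\nu)=\inf_{|\tilde\mu|=|\tilde\nu|}a^p\big(|\mu-\tilde\mu|+|\nu-\tilde\nu|\big)^p+b^pW_p^p(\tilde\mu,\tilde\nu).
\end{equation}
They proved two theorems about it in \cite{PR}. The first identifies $W_1^{1,1}$ with the flat metric. The second states that, for absolutely continuous and compactly supported $\mu_0,\mu_1$ on $\R^d$, the number $T_2^{a,b}(\mu_0,\mu_1)$ is the infimum of
\begin{equation}\label{e-PRaction}
a^2\Big(\int_0^1|h_t|\,dt\Big)^2+b^2\int_0^1\!\!\int|v_t|^2\,d\mu_t\,dt
\end{equation}
over solutions of \eqref{pde} from $\mu_0$ to $\mu_1$.

The first theorem is close to earlier work of Hanin \cite{Hanin}, and Chung and Trinh \cite{CT} extended it to finite measures on Polish spaces. The second was generalized by Chizat, Peyr\'e, Schmitzer and Vialard \cite{CPSV}. Their theory covers finite exponents and arbitrary finite measures on compact Euclidean domains, through the link with optimal partial transport \cite{CM}. See \cite{CRT} for an extension of that theory to $\R^d$ for a class of costs. These dynamic formulas concern the least action between two given measures.

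Theorems on arbitrary curves are known when mass is conserved. On metric spaces they are due to Lisini \cite{Lis07,Lis16}, Gigli and Han \cite{GH}, Ambrosio, Mondino and Savar\'e \cite[Section 6]{AMS}, Stepanov and Trevisan \cite{ST} and, for $p=1$, Abedi, Li and Schultz \cite{ALS1,ALS2}. They are also known for the Hellinger-Kantorovich distance \cite[Section 8]{LMS}, where the source has a square integrable density with respect to $\mu_t$; see also \cite{BCF,AS}. For $W_p^{a,b}$ the source is a general measure, possibly singular with respect to $\mu_t$, and we are not aware of such a theorem.

We provide one, on an arbitrary complete separable metric space and without assuming finite mass. Write $|\mu'|(t)$ for the speed of a curve with respect to $W_p^{a,b}$, and $q$ for the conjugate exponent of $p$. Our first result (Theorem \ref{t-flat}) characterizes absolutely continuous curves by duality. For $p>1$ it gives
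\begin{equation}\label{intro-flat}
|\mu'|(t)=\sup_f\ \frac{\frac{d}{dt}\int f\,d\mu_t}{\big(a^{-q}\|f\|_\infty^q+b^{-q}\int|Df|^q\,d\mu_t\big)^{1/q}}\qquad\text{for a.e. }t.
\end{equation}
For $p=1$ the denominator is $\max\{\|f\|_\infty/a,\|f\|_{Lip}/b\}$, and the case of a segment is the first theorem of \cite{PR}.

Our main result (Theorem \ref{t-curve}) is a Benamou-Brenier formula at almost every time. On $\R^d$, for $1<p<\infty$, it says that a curve is absolutely continuous if and only if it solves \eqref{pde} with $|h_t|+\|v_t\|_{L^p(\mu_t)}$ integrable in time, and that
\begin{equation}\label{intro-bb}
|\mu'|(t)^p=\min\Big\{a^p|h_t|^p+b^p\int|v_t|^p\,d\mu_t\ \Big|\ (\mu,v,h)\text{ solves \eqref{pde}}\Big\}\qquad\text{for a.e. }t.
\end{equation}
A single pair $(v,h)$ is optimal at almost all times. It comes from a representation of the curve by particles that are born, move and die. We then compute the least action between two measures on every space and for every $p\in[1,\infty]$ (Theorem \ref{t-gbb}). This contains the second theorem of \cite{PR}, and shows that the infimum there is a minimum.

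The main difficulty is that the possible pairs (mass created or removed, cost of transport) between two measures do not form a convex set. We split the speed into these two parts at each time, where convexity does hold, and then propagate the two bounds separately. Several tools are borrowed: the Hopf-Lax argument goes back to Kuwada \cite{Kuwada} and is used in this way in \cite{GH}, the reduction to finite dimension follows Ambrosio and Trevisan \cite{AT}, the added point that stores missing mass appears in \cite{CM}, and the gluing of plans along dyadic times is from \cite{Lis07}. In Euclidean space, representations by paths with endpoints go back to Smirnov \cite{Smirnov}.

Section \ref{s-gw} contains the definitions and two lemmas on gluing and compactness. The duality \eqref{intro-flat} is proved in Section \ref{s-flat}. Section \ref{s-bb} is devoted to \eqref{intro-bb}, to the formula between two measures, and to their consequences.

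\section{Generalized Wasserstein distance}\label{s-gw}

\subsection{Notation}

Throughout, $(X,\dd)$ is a complete separable metric space, $1\le p\le\infty$ and $1/p+1/q=1$. Let $\Mu$ be the set of positive Borel measures on $X$ that are finite on bounded sets. We write $|\mu|$ for the mass, or total variation, of a measure, and $\Pa{\mu,f}=\int f\,d\mu$.

Let $\FF$ be the space of Lipschitz functions with bounded support. For $f\in\FF$, let $|D_\delta f|(x)$ be the Lipschitz constant of $f$ on the open ball of center $x$ and radius $\delta$, and let $|Df|=\inf_{\delta>0}|D_\delta f|$. A \textbf{curve} is a family $(\mu_t)_{t\in[0,1]}$ in $\Mu$ such that $t\mapsto\Pa{\mu_t,f}$ is continuous for all $f\in\FF$. Along a curve, $\sup_t\mu_t(S)<\infty$ for every bounded set $S$.

Fix a dense sequence $(x_i)$ in $X$ and set
$$\pi_n(x):=(\dd(x,x_1),\dots,\dd(x,x_n))\in\R^n,\qquad \dd_n(x,y):=|\pi_n(x)-\pi_n(y)|_\infty .$$
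Then $\dd_n\uparrow\dd$. If $\phi\in C^1_c(\R^n)$, then $f=\phi\circ\pi_n$ belongs to $\FF$ and
\begin{equation}\label{e-chain}
|Df|\le|\nabla\phi|_1\circ\pi_n,\qquad \|f\|_{Lip}\le\sup|\nabla\phi|_1 .
\end{equation}
Here $|\cdot|_1$ and $|\cdot|_\infty$ are the $\ell^1$ and $\ell^\infty$ norms of $\R^n$. Choose countable sets $\mathcal D_n\subset C^1_c(\R^n)$ such that every element of $C^1_c(\R^n)$ is a $C^1$ limit of elements of $\mathcal D_n$ supported in a common compact set. Let $\FF_0$ be the countable set of rational linear combinations of the functions $\phi\circ\pi_n$, with $n\ge1$ and $\phi\in\mathcal D_n$.

It is convenient to write the norm of a function $\rho\ge0$ with respect to a measure $\gamma$ as
$$\|\rho\|_\gamma:=\inf\Big\{w>0\ \Big|\ \int\Phi(\rho/w)\,d\gamma\le c\Big\},$$
where $\Phi:[0,\infty)\to[0,\infty)$ and $c$ are as in one of the following cases:
\begin{itemize}
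\item[(a)] $\Phi(z)=z^p$ and $c=1$, which gives the $L^p$ norm for $p<\infty$;
\item[(b)] $\Phi(z)=(z-1)_+$ and $c=0$, which gives the $L^\infty$ norm;
\item[(c)] $\Phi$ is convex, $\Phi(0)=0$, $\Phi(z)\ge z$, $\Phi(z)/z\to\infty$ as $z\to\infty$, and $c=1$, which gives an Orlicz norm.
\end{itemize}
Our theorems concern the $L^p$ norm. Case (c) is a tool, used once for $p=1$. For this purpose Lemmas \ref{l-basic}--\ref{l-compact} and Propositions \ref{p-dual} and \ref{p-lift} are proved in all three cases. Each of these norms is monotone and satisfies Fatou's lemma, and $\int\Phi(\rho/w)\,d\gamma\le c$ for every positive $w\ge\|\rho\|_\gamma$. Since $z\le1+\Phi(z)$ and $c\le1$, we have
\begin{equation}\label{e-local}
\int_S\rho\,d\gamma\le(\gamma(S)+1)\|\rho\|_\gamma .
\end{equation}

We will use the Jankov-von Neumann selection theorem \cite[Theorems 18.1 and 21.10]{Kechris}. It states that the projection of a Borel subset $C$ of a product of two Polish spaces is universally measurable, and is the domain of a universally measurable map whose graph lies in $C$.

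\subsection{Definition of the generalized Wasserstein distance}

A \textbf{partial plan} between positive Borel measures $\mu,\nu$ is a positive measure $\gamma$ on $X\times X$, with marginals $\gamma^1,\gamma^2$, together with positive measures $\mu^{\circ},\nu^{\circ}$ such that $\mu=\gamma^1+\mu^{\circ}$ and $\nu=\gamma^2+\nu^{\circ}$. For $\mu,\nu\in\Mu$, these remainders are determined by $\gamma$. We set
$$r(\gamma):=|\mu^{\circ}|+|\nu^{\circ}|,\qquad w(\gamma):=\|\dd\|_\gamma .$$
We say that $\mu,\nu$ are \textbf{$(r,w)$-close} if some partial plan has $r(\gamma)\le r$ and $w(\gamma)\le w$.

Fix a norm $N$ on $\R^2$ with $N(r,w)=N(|r|,|w|)$, and let $N_*$ be its dual norm. Both are nondecreasing in each variable on $[0,\infty)^2$.

\begin{definition}
The generalized Wasserstein distance between $\mu,\nu\in\Mu$ is
$$W(\mu,\nu):=\inf\{N(r(\gamma),w(\gamma))\ |\ \gamma\text{ is a partial plan between }\mu,\nu\}\in[0,\infty].$$
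\end{definition}

\begin{remark}\label{r-same}
For finite measures and $N(r,w)=(|ar|^p+|bw|^p)^{1/p}$, one has $W=W_p^{a,b}$. Indeed, given a coupling of $\tilde\mu,\tilde\nu$ as in \eqref{e-T}, multiply it by $\frac{d(\mu\wedge\tilde\mu)}{d\tilde\mu}(x)\frac{d(\nu\wedge\tilde\nu)}{d\tilde\nu}(y)$. This removes a mass of at most $|(\tilde\mu-\mu)^+|+|(\tilde\nu-\nu)^+|$. What is left is a partial plan $\gamma$ with $r(\gamma)=|\mu|+|\nu|-2|\gamma|\le|\mu-\tilde\mu|+|\nu-\tilde\nu|$. The choice $N(r,w)=a|r|+b|w|$ gives the distance of \cite{PR14}.
\end{remark}

\begin{lemma}\label{l-basic}
Let $\mu\in\Mu$ and a positive Borel measure $\nu$ be $(r,w)$-close, with $r,w<\infty$. Let $S$ be a bounded Borel set and $S'$ its open $(2w+2)$-neighborhood. Then $\nu(S)\le\mu(S')+r+1$. Moreover, for $f\in\FF$ vanishing outside $S$,
$$|\Pa{\nu-\mu,f}|\le r\|f\|_\infty+w\|f\|_{Lip}\,(\mu(S)+\nu(S)+1).$$
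\end{lemma}
\begin{proof}
Since $\Phi(2)\ge1$, we have $\gamma(\dd\ge2w+2)\le\int\Phi(\dd/(w+1))\,d\gamma\le1$. This gives the first estimate. The second follows from \eqref{e-local} and
\begin{equation}\label{e-basic}
|\Pa{\nu-\mu,f}|\le r(\gamma)\|f\|_\infty+\int|f(y)-f(x)|\,d\gamma(x,y).
\end{equation}
\end{proof}

A \textbf{budget} for a family $(\mu_t)_{t\in[0,1]}$ is a pair $(A,B)$ of nonnegative integrable functions such that $\mu_s,\mu_t$ are $(\int_s^tA,\int_s^tB)$-close for all $s<t$. By Lemma \ref{l-basic}, a family with a budget and with $\mu_0\in\Mu$ is a curve, and $t\mapsto\Pa{\mu_t,f}$ is absolutely continuous for every $f\in\FF$.

\subsection{Gluing and compactness}

Add an isolated point $\partial$ to $X$. For a finite or countable set $I\subset[0,1]$, let $\Omega_I$ be $(X\sqcup\{\partial\})^I$ with the constant sequence $\partial$ removed. We say that $\omega\in\Omega_I$ is alive at time $t$ if $\omega_t\in X$.

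A \textbf{chain} for a family $(\mu_t)_{t\in I}$ in $\Mu$ is a measure $\eta$ on $\Omega_I$ with two properties. First, $\eta(\omega_t\in S)=\mu_t(S)$ for all $t\in I$ and Borel sets $S\subset X$. Second, for a.e.\ $\omega$, the times at which $\omega$ is alive form an interval of $I$. A chain is $\sigma$-finite. The law of $(\omega_s,\omega_t)$, restricted to $X\times X$, is a partial plan $\gamma_{st}(\eta)$ between $\mu_s,\mu_t$, and $r(\gamma_{st}(\eta))$ is the measure of the set of $\omega$ alive at exactly one of the times $s,t$. When $I$ has two elements, chains and partial plans are the same thing.

\begin{lemma}\label{l-glue}
Let $t_0<\dots<t_K$, and let $\gamma_k$ be a partial plan between $\mu_{t_{k-1}},\mu_{t_k}\in\Mu$ for $1\le k\le K$. There is a chain $\eta$ such that, for $i<j$,
$$r(\gamma_{t_it_j}(\eta))\le\sum_{i<k\le j}r(\gamma_k),\qquad w(\gamma_{t_it_j}(\eta))\le\sum_{i<k\le j}w(\gamma_k).$$
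\end{lemma}
\begin{proof}
Disintegrate $\gamma_k+(\mu_{t_{k-1}}-\gamma_k^1)\otimes\delta_\partial$ with respect to $\mu_{t_{k-1}}$. This gives a Markov kernel $P_k$, which we extend by $P_k(\partial,\cdot)=\delta_\partial$. Put $\beta_0=\mu_{t_0}$ and $\beta_j=\mu_{t_j}-\gamma_j^2$ for $j\ge1$. Let $\eta^j$ be the law of the sequence that equals $\partial$ before $t_j$, is distributed as $\beta_j$ at $t_j$, and then follows $P_{j+1},\dots,P_K$. By induction on $k$, the measure $\eta=\sum_j\eta^j$ has marginal $\mu_{t_k}$ on $X$ at time $t_k$, and $\gamma_{t_{k-1}t_k}(\eta)=\gamma_k$. So $\eta$ is a chain.

A sequence alive at exactly one of $t_i,t_j$ changes status at some step in between. A sequence alive at both is alive at all intermediate times, so the triangle inequality applies. The two estimates follow.
\end{proof}

\begin{lemma}\label{l-compact}
Let $I_1\subset I_2\subset\dots$ be finite sets with union $I$, and let $\eta_k$ be a chain for $(\mu_t)_{t\in I_k}$. Suppose that for all $s<t$ in $I$ there are finite $r_{st},w_{st}\ge0$ such that
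$$\limsup_k r(\gamma_{st}(\eta_k))\le r_{st},\qquad \limsup_k\int\Phi(\dd_n/w)\,d\gamma_{st}(\eta_k)\le c\quad\text{for all }n\text{ and }w>w_{st}.$$
Then there is a chain $\eta$ for $(\mu_t)_{t\in I}$ with $r(\gamma_{st}(\eta))\le r_{st}$ and $w(\gamma_{st}(\eta))\le w_{st}$ for all $s<t$ in $I$.
\end{lemma}
The second hypothesis holds in particular if $\limsup_kw(\gamma_{st}(\eta_k))\le w_{st}$.
\begin{proof}
The map $x\mapsto(\dd(x,x_i))_{i\ge1}$ embeds $X$ homeomorphically in $[0,\infty]^{\N}$. Let $Z$ be the closure of the image. It is compact and metrizable, and $X$ is a Borel subset of $Z$ because $X$ is Polish. Since $|\dd(x,x_i)-\dd(x,x_1)|\le\dd(x_i,x_1)$, the coordinates of a point of $Z$ are all finite or all infinite. Let $E\subset Z$ be the open set of points with finite coordinates. Each $\mu_t$ is a Radon measure on $E$. The set
$$\Omega':=\{\omega\in(Z\sqcup\{\partial\})^I\ |\ \omega_t\in E\text{ for some }t\}$$
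is open in a compact metrizable space, hence locally compact. We view $\eta_k$ as a measure on $\Omega'$ by setting $\omega_t=\partial$ for $t\notin I_k$.

A compact subset of $\Omega'$ is covered by finitely many open sets of the form $\{\omega_t\in E,\ (\omega_t)_1<R\}$. Such a set has $\eta_k$-measure at most $\mu_t(\dd(\cdot,x_1)<R)$. Hence a subsequence converges, in duality with $C_c(\Omega')$, to a Radon measure $\eta$. Along it, integrals of nonnegative lower semicontinuous functions are lower semicontinuous.

For $\phi\in C_c(E)$, extended by zero, the function $\phi(\omega_t)$ belongs to $C_c(\Omega')$. So the marginal of $\eta$ on $E$ at time $t$ is $\mu_t$, and in particular $\eta(\omega_t\in E\setminus X)=0$. The function $\dd_n$ extends continuously to $E\times Z$, with value $\infty$ on $E\times(Z\setminus E)$. For $s<t$ and $w>w_{st}$, lower semicontinuity gives
$$\int_{\{\omega_s\in E,\ \omega_t\in Z\}}\Phi(\dd_n(\omega_s,\omega_t)/w)\,d\eta\le c,$$
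and the same holds with $s,t$ exchanged. Thus a.e.\ $\omega$ has no coordinate in $Z\setminus E$, and $\eta$ is concentrated on $\Omega_I$. Letting $n\to\infty$ gives $w(\gamma_{st}(\eta))\le w_{st}$.

The set $\{\omega_s\in E,\ \omega_t=\partial\}\cup\{\omega_s=\partial,\ \omega_t\in E\}$ is open, so $r(\gamma_{st}(\eta))\le r_{st}$. For $s<u<t$, the set $\{\omega_s\ne\partial,\ \omega_u=\partial,\ \omega_t\ne\partial\}$ is open and $\eta_k$-null for large $k$. It is therefore $\eta$-null, and $\eta$ is a chain.
\end{proof}

\begin{proposition}\label{p-base}
$W$ is a distance on $\Mu$ with values in $[0,\infty]$. When $W(\mu,\nu)$ is finite, it is attained by a partial plan.
\end{proposition}
\begin{proof}
For attainment, take a minimizing sequence along which $(r,w)$ converges, and apply Lemma \ref{l-compact} with two times. If $W(\mu,\nu)=0$, then $\mu,\nu$ are $(0,0)$-close, hence equal by Lemma \ref{l-basic}. Symmetry is clear, and the triangle inequality follows from Lemma \ref{l-glue}.
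\end{proof}

A curve is \textbf{absolutely continuous} if $W(\mu_s,\mu_t)\le\int_s^tm$ for some $m\in L^1(0,1)$ and all $s<t$. In this case the \textbf{speed} $|\mu'|(t):=\lim_{s\to t}W(\mu_s,\mu_t)/|s-t|$ exists for a.e.\ $t$ and is the least such $m$, see \cite[Theorem 1.1.2]{AGS}.

\section{The speed of a curve is a weighted flat norm}\label{s-flat}

In this section we prove \eqref{intro-flat}. For $\mu\in\Mu$ and $f\in\FF$, set $G_\mu(f):=\|f\|_{Lip}$ if the norm is $L^1$. In all other cases, set
$$G_\mu(f):=\sup\Big\{\int\rho\,|Df|\,d\mu\ \Big|\ \rho\ge0,\ \|\rho\|_\mu\le1\Big\}.$$
For $1<p\le\infty$ this is the $L^q(\mu)$ norm of $|Df|$. In every case $G_\mu$ is a seminorm, and $\int\rho|Df|\,d\mu\le\|\rho\|_\mu G_\mu(f)$. We measure test functions by
$$F_\mu(f):=N_*(\|f\|_\infty,G_\mu(f)).$$
The weighted flat norm is the norm dual to $F_\mu$.

\begin{theorem}\label{t-flat}
Let $1\le p\le\infty$, let $\mu$ be a curve, and let $m\in L^1(0,1)$ be nonnegative. The following are equivalent.
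\begin{itemize}
\item[(i)] $W(\mu_s,\mu_t)\le\int_s^tm$ for all $s<t$.
\item[(ii)] For every $f\in\FF$, the function $t\mapsto\Pa{\mu_t,f}$ is absolutely continuous, and $|\frac d{dt}\Pa{\mu_t,f}|\le m(t)F_{\mu_t}(f)$ for a.e.\ $t$.
\item[(iii)] The same holds for every $f\in\FF_0$.
\item[(iv)] The curve has a budget $(A,B)$ with $N(A,B)\le m$ a.e.
\end{itemize}
In particular, every absolutely continuous curve satisfies
\begin{equation}\label{e-speed}
|\mu'|(t)=\sup_{f\in\FF_0\setminus\{0\}}\frac{\frac d{dt}\Pa{\mu_t,f}}{F_{\mu_t}(f)}\qquad\text{for a.e. }t.
\end{equation}
\end{theorem}

The pairs $(r(\gamma),w(\gamma))$ between $\delta_x$ and $\delta_y$ are $(2-2\lambda,\lambda^{1/p}\dd(x,y))$, with $0\le\lambda\le1$. For $1<p<\infty$ and $x\ne y$, the region above them is not convex. For this reason we do not apply convex duality to $W$ itself. We use the next proposition, which keeps the two costs apart.

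\begin{proposition}\label{p-dual}
Let $\mu$ be a curve and let $A,B\ge0$ be integrable. Suppose that, for every $f\in\FF_0$, the function $t\mapsto\Pa{\mu_t,f}$ is absolutely continuous and
$$\frac d{dt}\Pa{\mu_t,f}\le A(t)\|f\|_\infty+B(t)G_{\mu_t}(f)\qquad\text{for a.e. }t.$$
Then $(A,B)$ is a budget for $\mu$.
\end{proposition}

\begin{proof}
Put $R=\int_0^1A$ and $w=\int_0^1B$. We show that $\mu_0,\mu_1$ are $(R,w)$-close; the argument on a subinterval is the same. We may assume $w>0$, since otherwise we can replace $B$ by $B+1/k$ and apply Lemma \ref{l-compact}. Fix $n$, and set
$$\nu_t:=\pi_n\#\mu_t,\qquad \kappa(\xi,\zeta):=\Phi(|\xi-\zeta|_\infty/w).$$
The $\nu_t$ are Radon measures on $\R^n$. We proceed in four steps.

\step{1} Let $\beta>0$, $\phi\in C^1_c(\R^n)$ and $\theta\in C_c(\R^n)$ satisfy
\begin{equation}\label{e-young}
z|\nabla\phi|_1\le\theta+\beta\Phi(z)\quad\text{on }\R^n,\text{ for all }z\ge0.
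\end{equation}
We claim that, for $s<t$,
\begin{equation}\label{e-step1}
\Pa{\nu_t-\nu_s,\phi}\le\int_s^t\Big(A(u)\|\phi\|_\infty+B(u)\big(\beta c+\Pa{\nu_u,\theta}\big)\Big)\,du .
\end{equation}
We first check that $G_{\mu_u}(\phi\circ\pi_n)\le\beta c+\Pa{\nu_u,\theta}$. For the $L^1$ norm, \eqref{e-young} forces $|\nabla\phi|_1\le\beta$ and $\theta\ge0$, so \eqref{e-chain} gives the bound. In the other cases, let $\|\rho\|_{\mu_u}\le1$. Apply \eqref{e-young} at the point $\pi_n(x)$ with $z=\rho(x)$, integrate with respect to $\mu_u$, and use \eqref{e-chain}.

Now let $\phi_j\in\mathcal D_n$ converge to $\phi$ in $C^1$, with supports in a common compact set. By \eqref{e-chain} and \eqref{e-local}, $G_{\mu_u}((\phi_j-\phi)\circ\pi_n)\to0$ uniformly in $u$. Integrating the hypothesis for $\phi_j\circ\pi_n$ and letting $j\to\infty$ gives \eqref{e-step1}.

\step{2} Let $\alpha,\beta>0$, and let $\phi,\psi\in C_c(\R^n)$ satisfy
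\begin{equation}\label{e-adm}
\phi\ge-\alpha,\qquad\psi\le\alpha,\qquad\psi(\zeta)-\phi(\xi)\le\beta w\,\kappa(\xi,\zeta)\quad\text{for all }\xi,\zeta.
\end{equation}
We claim that
\begin{equation}\label{e-step2}
\Pa{\nu_1,\psi}-\Pa{\nu_0,\phi}\le\alpha R+\beta wc .
\end{equation}
Replacing $\phi$ by $\min\{\phi,\alpha\}$ preserves \eqref{e-adm} and does not decrease the left-hand side. So we assume $|\phi|\le\alpha$. For $s>0$, define
$$U(s,\zeta):=\min_{\xi\in\R^n}\big\{\phi(\xi)+\beta s\,\Phi(|\xi-\zeta|_\infty/s)\big\}.$$
Then $-\alpha\le U(s,\cdot)\le\phi$ and $U(w,\cdot)\ge\psi$. The quantity $s\Phi(z/s)$ is nonincreasing in $s$ and tends to infinity with $z$. Hence, for $s$ in a bounded range, the minimum can be restricted to a bounded range of $|\xi-\zeta|_\infty$. It follows that $U$ is continuous, and that the functions $U(s,\cdot)$ with $s\le w+3$ vanish outside a common compact set. By convexity of $\Phi$,
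\begin{equation}\label{e-HL}
U(s+\tau,\zeta+\tau v)\le U(s,\zeta)+\beta\tau\,\Phi(|v|_\infty)\qquad\text{for }\tau>0,\ v\in\R^n.
\end{equation}

Let $\chi$ be a smooth probability density with compact support in $(1,2)\times\R^n$. For $0<\eps<1$ and $s\ge0$, put
$$U^\eps_s(\zeta):=\int U(s+\eps s',\zeta+\eps\zeta')\,\chi(s',\zeta')\,ds'd\zeta'.$$
This function is smooth in $(s,\zeta)$, is bounded by $\alpha$, and still satisfies \eqref{e-HL}. Letting $\tau\to0$ gives $\partial_sU^\eps_s+v\cdot\nabla U^\eps_s\le\beta\Phi(|v|_\infty)$. Maximizing over $|v|_\infty=z$, we see that the pair $(U^\eps_s,-\partial_sU^\eps_s)$ satisfies \eqref{e-young} in place of $(\phi,\theta)$, for every $s\in[0,w]$.

Let $\sigma(t)=\int_0^tB$ and $Q(s,t)=\Pa{\nu_t,\partial_sU^\eps_s}$. The function $Q$ is continuous on $[0,w]\times[0,1]$. For $0\le s<t\le1$, Step 1 gives
\begin{align*}
\Pa{\nu_t,U^\eps_{\sigma(t)}}-\Pa{\nu_s,U^\eps_{\sigma(s)}}
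&=\Pa{\nu_t-\nu_s,U^\eps_{\sigma(t)}}+\int_s^tB(u)\,Q(\sigma(u),s)\,du\\
&\le\int_s^t\Big(\alpha A(u)+B(u)\big(\beta c+Q(\sigma(u),s)-Q(\sigma(t),u)\big)\Big)\,du .
\end{align*}
Sum over a partition of $[0,1]$ and let its mesh tend to zero. The terms in $Q$ disappear by uniform continuity, so $\Pa{\nu_1,U^\eps_w}-\Pa{\nu_0,U^\eps_0}\le\alpha R+\beta wc$. As $\eps\to0$, we have $U^\eps_w\to U(w,\cdot)\ge\psi$ uniformly, while $U^\eps_0$ is at most a mollification of $\phi$. All supports stay in a compact set. This proves \eqref{e-step2}.

\step{3} We show that, for all $\alpha,\beta>0$, there is a partial plan $\gamma$ between $\nu_0,\nu_1$ with
\begin{equation}\label{e-step3}
\alpha\,r(\gamma)+\beta w\int\kappa\,d\gamma\le\alpha R+\beta wc .
\end{equation}
This is a form of Kantorovich duality. We include the argument because the masses may be infinite.

Let $P=(\R^n\cup\{\infty\})^2\setminus\{(\infty,\infty)\}$, where $\R^n\cup\{\infty\}$ is the one-point compactification. Define $K=\beta w\kappa$ on $\R^n\times\R^n$, and $K=\alpha$ on the rest of $P$. The space $P$ is locally compact and $K$ is lower semicontinuous. Choose $K_j\in C_c(P)$ with $0\le K_j\uparrow K$. If $\phi,\psi\in C_c(\R^n)$ are extended by $0$ at $\infty$, then $\psi(\zeta)-\phi(\xi)$ belongs to $C_c(P)$. For $H\in C_c(P)$, set
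$$\mathcal Q(H):=\sup\{\Pa{\nu_1,\psi}-\Pa{\nu_0,\phi}\ |\ \phi,\psi\in C_c(\R^n),\ \psi(\zeta)-\phi(\xi)\le H(\xi,\zeta)\text{ on }P\}.$$
Admissible pairs exist: take $\phi=-\psi$ equal to $\|H\|_\infty$ times a cutoff function of a large ball. Every admissible pair has $\psi\le H(\infty,\cdot)$ and $-\phi\le H(\cdot,\infty)$. So $\mathcal Q$ is finite. It is also superadditive and positively homogeneous, and $\mathcal Q(K_j)\le\alpha R+\beta wc$ by Step 2.

By the Hahn-Banach theorem, there is a linear functional $\Lambda_j\ge\mathcal Q$ with $\Lambda_j(K_j)=\mathcal Q(K_j)$. It is positive, since $\mathcal Q(H)\ge0$ for $H\ge0$, so it is a Radon measure on $P$. Testing $\Lambda_j\ge\mathcal Q$ on $\pm\phi(\xi)$ and $\pm\psi(\zeta)$ shows that its marginals on $\R^n$ are $\nu_0$ and $\nu_1$. The $\Lambda_j$ are thus uniformly bounded on compact sets, and a subsequence converges in duality with $C_c(P)$ to a measure $\Lambda$ with the same marginals. For each $i$ we have $\Lambda(K_i)\le\limsup_j\Lambda_j(K_j)\le\alpha R+\beta wc$. By monotone convergence, the restriction of $\Lambda$ to $\R^n\times\R^n$ satisfies \eqref{e-step3}.

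\step{4} Let $\mathcal S\subset[0,\infty)^2$ be the set of points that dominate $(r(\gamma),\int\kappa\,d\gamma)$ for some partial plan $\gamma$ between $\nu_0,\nu_1$. It is nonempty and convex. If $(R,c)$ were outside its closure, a linear form with nonnegative coefficients would be smaller at $(R,c)$ than its infimum on $\mathcal S$. This would remain true after slightly increasing both coefficients, in contradiction with Step 3. Hence there is a partial plan $\gamma$ with $r(\gamma)\le R+1/n$ and $\int\kappa\,d\gamma\le c+1/n$.

For $i=0,1$, disintegrate $\mu_i=\int\mu_i^\xi\,d\nu_i(\xi)$ along $\pi_n$. Then $\gamma_n:=\int\mu_0^\xi\otimes\mu_1^\zeta\,d\gamma(\xi,\zeta)$ is a partial plan between $\mu_0,\mu_1$, with
$$r(\gamma_n)\le R+1/n,\qquad\int\Phi(\dd_n/w)\,d\gamma_n\le c+1/n .$$
Since $\dd_n$ increases with $n$, Lemma \ref{l-compact} shows that $\mu_0,\mu_1$ are $(R,w)$-close.
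\end{proof}

\begin{proof}[Proof of Theorem \ref{t-flat}]
Clearly (ii) implies (iii), and (iv) implies (i) by convexity of $N$. Two implications remain.

\step{1} We prove that (i) implies (ii). By Proposition \ref{p-base}, the pair $(m/N(1,0),m/N(0,1))$ is a budget. So $\Pa{\mu_t,f}$ is absolutely continuous. Let $t$ be a point where it is differentiable and which is a Lebesgue point of $m$. Let $\gamma$ be an optimal partial plan between $\mu_t$ and $\mu_{t+\tau}$, so that $N(r(\gamma),w(\gamma))\le\tau m(t)+o(\tau)$.

For $p=1$, the right-hand side of \eqref{e-basic} is at most $N(r(\gamma),w(\gamma))F_{\mu_t}(f)$, which gives (ii). For $p>1$, split the integral in \eqref{e-basic} according to whether $\dd<\delta$. H\"older's inequality gives
$$|\Pa{\mu_{t+\tau}-\mu_t,f}|\le r(\gamma)\|f\|_\infty+w(\gamma)\big\||D_\delta f|\big\|_{L^q(\mu_t)}+2\|f\|_\infty\,\gamma(\dd\ge\delta).$$
The last term is $O(\tau^p)$ if $p<\infty$, and vanishes for small $\tau$ if $p=\infty$. Divide by $\tau$ and let $\tau\to0$. Then let $\delta\to0$, using dominated convergence and $q<\infty$. This gives (ii).

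\step{2} We prove that (iii) implies (iv). For a.e.\ $t$, the derivative $\ell_t(f):=\frac d{dt}\Pa{\mu_t,f}$ exists and obeys the bound in (iii) for all $f\in\FF_0$ at once. It is linear over the rationals. Fix such a $t$, and put
$$P_t(f):=(\|f\|_\infty,G_{\mu_t}(f)),\qquad C_t:=\{y\in[0,\infty)^2\ |\ N(y)\le m(t)\}.$$
Let $f_1,\dots,f_k\in\FF_0$, and let $\lambda_j\ge0$ be rational numbers with sum $1$. Both components of $P_t$ are convex, so
$$\max_{y\in C_t}\sum_j\lambda_j\,y\cdot P_t(f_j)=m(t)N_*\Big(\sum_j\lambda_jP_t(f_j)\Big)\ge m(t)F_{\mu_t}\Big(\sum_j\lambda_jf_j\Big)\ge\sum_j\lambda_j\ell_t(f_j).$$
By continuity, the inequality between the extreme terms holds for real $\lambda_j$ as well. The finite-dimensional minimax theorem then gives $y\in C_t$ with $y\cdot P_t(f_j)\ge\ell_t(f_j)$ for all $j$. Since $C_t$ is compact, some $y\in C_t$ satisfies $y\cdot P_t(f)\ge\ell_t(f)$ for all $f\in\FF_0$.

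These are countably many Borel conditions on $(t,y)$. The selection theorem provides a measurable choice $y=(A(t),B(t))$. It satisfies $N(A,B)\le m$, and it is a budget by Proposition \ref{p-dual}.

\medskip
Finally, the two sides of \eqref{e-speed} are the least functions $m$ in (i) and in (iii), respectively.
\end{proof}

\begin{remark}
For $p=1$, the norm $F=F_\mu$ does not depend on $\mu$. Applying Theorem \ref{t-flat} to $\mu_t=(1-t)\mu_0+t\mu_1$ gives $W(\mu_0,\mu_1)\le\sup\{\Pa{\mu_1-\mu_0,f}\ |\ f\in\FF,\ F(f)\le1\}$. The opposite inequality follows from \eqref{e-basic}. For $N(r,w)=|r|+|w|$, this is the identity between $W_1^{1,1}$ and the flat metric proved in \cite{PR,CT}.
\end{remark}

\section{Generalized Benamou-Brenier formula}\label{s-bb}

\subsection{Definitions and statements}

On a metric space we describe a velocity by its modulus $g$ only. Without source, this is the notion of velocity density of \cite[Section 6]{AMS}.

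\begin{definition}\label{d-sol}
Let $\mu$ be a curve, $g\ge0$ a Borel function on $[0,1]\times X$, and $(h_t)$ a Borel family of finite signed measures, with $\int_0^1(|h_t|+\|g_t\|_{L^p(\mu_t)})\,dt<\infty$. We call $(\mu,g,h)$ a \textbf{solution} of the transport equation with source if, for all $f\in\FF$ and $s<t$,
\begin{equation}\label{e-sol}
\Big|\Pa{\mu_t-\mu_s,f}-\int_s^t\Pa{h_u,f}\,du\Big|\le\int_s^t\!\!\int g_u|Df|\,d\mu_u\,du .
\end{equation}
The set of solutions with endpoints $\mu_0,\mu_1$ is denoted by $V(\mu_0,\mu_1)$. The \textbf{action} of a solution is
$$\BB[\mu,g,h]:=N\Big(\int_0^1|h_t|\,dt,\ \|g\|_{L^p(d\mu_t\,dt)}\Big).$$
\end{definition}

On $\R^d$, let a curve $\mu$ solve \eqref{pde} in the sense of distributions, with the integrability above for $h$ and $g=|v|$. Then $(\mu,|v|,h)$ is a solution. Indeed, the mollifications $f_\eps$ of $f\in\FF$ converge uniformly, have uniformly bounded gradients and supports, and satisfy $\limsup_{\eps\to0}|\nabla f_\eps|\le|Df|$. We say that such a solution \textbf{comes from a vector field}. When $W=W_2^{a,b}$, the square of its action is \eqref{e-PRaction}.

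The next definition describes a curve by particles with birth time $\tau_-$, death time $\tau_+$ and position $Y_t$.

\begin{definition}
Let $(\Omega,\eta)$ be a $\sigma$-finite measure space. Let $\tau_\pm:\Omega\to[0,1]$ and $Y:[0,1]\times\Omega\to X$ be measurable, with $\tau_-<\tau_+$. Assume that each path $t\mapsto Y_t$ is right-continuous, has bounded variation, and is constant on $[0,\tau_-]$ and on $[\tau_+,1]$. These data are a \textbf{lift} of $\mu$ with budget $(A,B)$, where $A,B\ge0$ are integrable, if
\begin{itemize}
\item[(L1)] for every $t$, the measure $\mu_t$ is the image under $Y_t$ of the restriction of $\eta$ to $\{\tau_-\le t\le\tau_+\}$;
\item[(L2)] $\eta(s<\tau_-\le t)+\eta(s\le\tau_+<t)\le\int_s^tA$ for all $s<t$;
\item[(L3)] $\|\dd(Y_s,Y_t)\|_\eta\le\int_s^tB$ for all $s<t$.
\end{itemize}
The lift is \textbf{regular} if almost every path is absolutely continuous.
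\end{definition}

The law of $(Y_s,Y_t)$ on $\{\tau_-\le s,\ t\le\tau_+\}$ is a partial plan. It shows that $(A,B)$ is indeed a budget for the family defined by (L1). For a regular lift, let $|\dot Y_t|$ be the metric speed of the path. By (L3), Fubini's theorem and Fatou's lemma,
\begin{equation}\label{e-Ydot}
\big\||\dot Y_t|\big\|_\eta\le B(t)\qquad\text{for a.e. }t.
\end{equation}

We can now state the main result.

\begin{theorem}\label{t-curve}
Let $1\le p\le\infty$ and let $\mu$ be a curve.
\begin{enumerate}
\item If $(\mu,g,h)$ is a solution, then $\mu$ is absolutely continuous and
\begin{equation}\label{e-ineq}
|\mu'|(t)\le N\big(|h_t|,\|g_t\|_{L^p(\mu_t)}\big)\qquad\text{for a.e. }t.
\end{equation}
If $\mu$ has a lift with budget $(A,B)$, then $\mu$ is absolutely continuous and $|\mu'|\le N(A,B)$ a.e.
\item If $\mu$ is absolutely continuous, it has a lift with $N(A,B)=|\mu'|$ a.e. For $p>1$ this lift is regular.
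\item If $\mu$ is absolutely continuous and $p>1$, there is a solution $(\mu,g,h)$ with equality in \eqref{e-ineq} for a.e.\ $t$. On $\R^d$ it can be chosen to come from a vector field.
\end{enumerate}
\end{theorem}

Part 3 is false for $p=1$, see Remark \ref{r-one}.

For the formula between two measures, let $\dd_\ell(x,y)\in[0,\infty]$ be the infimum of the lengths of continuous paths from $x$ to $y$. Recall that $X$ is a length space if $\dd_\ell=\dd$, and is geodesic if moreover the infimum is always attained. The set
\begin{equation}\label{e-paths}
\{(x,y,l,\omega)\in X\times X\times[0,\infty)\times C([0,1],X)\ |\ \omega(0)=x,\ \omega(1)=y,\ \omega\text{ is $l$-Lipschitz}\}
\end{equation}
is closed. The sets $\{\dd_\ell<l\}$ are projections of Borel subsets of it, so $\dd_\ell$ is universally measurable. Define $W_\ell$ like $W$, with $\|\dd_\ell\|_{L^p(\gamma)}$ in place of $w(\gamma)$.

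\begin{theorem}\label{t-gbb}
Let $1\le p\le\infty$. For all $\mu_0,\mu_1\in\Mu$,
\begin{equation}\label{e-gbb}
\inf\{\BB[\mu,g,h]\ |\ (\mu,g,h)\in V(\mu_0,\mu_1)\}=W_\ell(\mu_0,\mu_1).
\end{equation}
If $X$ is a length space, the infimum therefore equals $W(\mu_0,\mu_1)$. If $X$ is geodesic, it is attained whenever it is finite. On $\R^d$ it is then attained by a solution that comes from a vector field.

Conversely, let $p>1$. If the infimum equals $W(\mu_0,\mu_1)$ for all finite measures, then $X$ is a length space. If it is also always attained, then $X$ is geodesic.
\end{theorem}

\subsection{Proofs}

We first pass from budgets to lifts, and from lifts to solutions.

\begin{proposition}\label{p-lift}
A curve with budget $(A,B)$ has a lift with budget $(A,B)$. This lift is regular if the norm is not the $L^1$ norm.
\end{proposition}

\begin{proof}
Let $I_k=2^{-k}\mathbb Z\cap[0,1]$ and $I=\bigcup_kI_k$. The budget provides partial plans between consecutive times of $I_k$, which we glue by Lemma \ref{l-glue}. Lemma \ref{l-compact} then gives a chain $\eta$ on $\Omega_I$ whose plans $\gamma_{st}=\gamma_{st}(\eta)$ satisfy
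$$r(\gamma_{st})\le\int_s^tA,\qquad w(\gamma_{st})\le\int_s^tB\qquad\text{for }s<t\text{ in }I.$$
We take for $\Omega$ the set $\Omega_I$, with the null sets below removed.

\step{1} We define $\tau_\pm$ and prove (L2). Let $J(\omega)$ be the interval of $I$ on which $\omega$ is alive, and set $\tau_-=\inf J$ and $\tau_+=\sup J$. Fix $t\in I$ with $t<1$. Since $J$ is an interval, the status of $\omega$ at time $t'$ (alive or not) is eventually constant as $t'\downarrow t$ in $I$. By Fatou's lemma, the set where this limit differs from the status at $t$ has measure at most $\liminf r(\gamma_{tt'})=0$. The same holds from the left. So, for a.e.\ $\omega$, the nonempty set $J$ is open and closed in $I$. Hence $\tau_-<\tau_+$ and $J=I\cap[\tau_-,\tau_+]$.

Let $s<t$ belong to $I$. The number of changes of status along $I_k\cap[s,t]$ has integral at most $\int_s^tA$. For each $\omega$ and large $k$, this number is at least $1_{\{s<\tau_-<t\}}+1_{\{s<\tau_+<t\}}$. By Fatou's lemma, the sum of the laws of $\tau_-$ and $\tau_+$, restricted to $(0,1)$, is at most $A(t)\,dt$. Since $\tau_-<1$ and $\tau_+>0$, this gives (L2).

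\step{2} We define $Y$ and prove (L3) and (L1). For $s<t$ in $I$, sum $\dd(\omega_u,\omega_{u'})$ over consecutive points $u,u'$ of $I_k\cap[s,t]\cap J$. These sums increase with $k$ to the variation $\mathrm{Var}_{st}$ of $\omega$ on $[s,t]\cap J$. By the triangle inequality for the norm and Fatou's lemma,
\begin{equation}\label{e-var}
\|\mathrm{Var}_{st}\|_\eta\le\int_s^tB .
\end{equation}
In particular $\mathrm{Var}_{01}<\infty$ a.e. Since $X$ is complete, $\omega$ then has one-sided limits along $J$. Define
$$Y_t:=\lim_{J\ni u\downarrow\max\{t,\tau_-\}}\omega_u\quad\text{for }t<\tau_+,\qquad Y_t:=\lim_{J\ni u\uparrow\tau_+}\omega_u\quad\text{for }t\ge\tau_+,$$
where the limits are strictly one-sided. The paths are right-continuous, have bounded variation, and are constant on $[0,\tau_-]$ and $[\tau_+,1]$. Each $Y_t$ is measurable, so $Y$ is jointly measurable by right-continuity.

Let $s<t$. Take $s',t'\in I$ with $s'\le s$, and with $t'>t$ or $t'=t=1$. Then $\dd(Y_s,Y_t)\le\mathrm{Var}_{s't'}$, and (L3) follows from \eqref{e-var} as $s'\to s$ and $t'\to t$.

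If $t\in J$ and $t<1$, then $t<\tau_+$ and $\dd(\omega_t,Y_t)\le\mathrm{Var}_{tt'}$ for all $t'>t$ in $I$. If $1\in J$, then $\dd(\omega_1,Y_1)\le\mathrm{Var}_{t'1}$ for all $t'<1$ in $I$. By \eqref{e-var}, a.e.\ $\omega$ has $Y_t=\omega_t$ for all $t\in J$. Thus (L1) holds for $t\in I$. By (L2) and (L3), the image measures in (L1) have budget $(A,B)$, so they form a curve. This curve agrees with $\mu$ on $I$, hence everywhere.

\step{3} We prove regularity. Let $\sigma(t)=t+\int_0^tB$, and define
$$\mathcal E_k:=\sum(\sigma(u')-\sigma(u))\,\Phi\Big(\frac{\dd(Y_u,Y_{u'})}{\sigma(u')-\sigma(u)}\Big),$$
where the sum is over consecutive points $u<u'$ of $I_k$. By (L3), $\int\mathcal E_k\,d\eta\le c\,\sigma(1)$. By convexity of $\Phi$, the $\mathcal E_k$ increase with $k$. Their limit $\mathcal E$ is therefore finite a.e.

For the $L^\infty$ norm we have $c=0$, so $\mathcal E=0$ a.e., and $\dd(Y_s,Y_t)\le\sigma(t)-\sigma(s)$ for $s<t$ in $I$. In the other cases, apart from $L^1$, the function $\Phi$ is superlinear. For each $\eps>0$ there is then a constant $C_\eps$ with $z\le C_\eps+\eps\Phi(z)$. For finitely many disjoint intervals $(s_j,t_j)$ with endpoints in $I$, this yields
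$$\sum_j\dd(Y_{s_j},Y_{t_j})\le C_\eps\sum_j(\sigma(t_j)-\sigma(s_j))+\eps\,\mathcal E .$$
By right-continuity, both estimates extend to arbitrary endpoints. Since $\sigma$ is absolutely continuous, so is almost every path.
\end{proof}

\begin{lemma}\label{l-sol}
If $\mu$ has a regular lift with budget $(A,B)$, there is a solution $(\mu,g,h)$ with $|h_t|\le A(t)$ and $\|g_t\|_{L^p(\mu_t)}\le B(t)$ for a.e.\ $t$. On $\R^d$ it can be chosen to come from a vector field.
\end{lemma}

\begin{proof}
Let $H^+$ be the law of $(\tau_-,Y_{\tau_-})$ on $\{\tau_->0\}$, and $H^-$ the law of $(\tau_+,Y_{\tau_+})$ on $\{\tau_+<1\}$. By (L2), the time marginal of $H^++H^-$ is at most $A(t)\,dt$. Hence $H^+-H^-=h_t\,dt$, with $|h_t|\le A(t)$.

By (L1), the map $(t,\omega)\mapsto(t,Y_t)$ sends the restriction of $dt\,d\eta$ to $\{\tau_-\le t\le\tau_+\}$ to the $\sigma$-finite measure $d\mu_t\,dt$. Let $g$ be the conditional expectation of $|\dot Y_t|$ given this map. Jensen's inequality and \eqref{e-Ydot} give $\|g_t\|_{L^p(\mu_t)}\le B(t)$ for a.e.\ $t$.

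For $f\in\FF$ and $s<t$, almost every path satisfies
\begin{multline*}
f(Y_t)1_{\{\tau_-\le t\le\tau_+\}}-f(Y_s)1_{\{\tau_-\le s\le\tau_+\}}\\
=f(Y_{\tau_-})1_{\{s<\tau_-\le t\}}-f(Y_{\tau_+})1_{\{s\le\tau_+<t\}}+\int_s^t\frac d{du}f(Y_u)\,du .
\end{multline*}
The last integrand vanishes for $u\notin[\tau_-,\tau_+]$. It is bounded by $|Df|(Y_u)|\dot Y_u|$, which is integrable with respect to $du\,d\eta$ by \eqref{e-local} and \eqref{e-Ydot}. Integrating the identity with respect to $\eta$ gives \eqref{e-sol}.

On $\R^d$, let $v$ be the conditional expectation of the vector $\dot Y_t$, so that $|v|\le g$. For smooth $f$, the last integrand is $\nabla f(Y_u)\cdot\dot Y_u$. The same identity then shows that $(\mu,v,h)$ solves \eqref{pde}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-curve}]
A solution satisfies the hypothesis of Proposition \ref{p-dual} with $A=|h_t|$ and $B=\|g_t\|_{L^p(\mu_t)}$, so this pair is a budget. A lift also provides a budget. Part 1 thus follows from the implication from (iv) to (i) in Theorem \ref{t-flat}.

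If $\mu$ is absolutely continuous, Theorem \ref{t-flat} gives a budget with $N(A,B)\le|\mu'|$, and Proposition \ref{p-lift} gives a lift with this budget. Equality holds by part 1, which proves part 2. Part 3 follows from part 2, Lemma \ref{l-sol} and \eqref{e-ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-gbb}]
We proceed in four steps.

\step{1} We prove $\BB[\mu,g,h]\ge W_\ell(\mu_0,\mu_1)$ for $p>1$. By Propositions \ref{p-dual} and \ref{p-lift}, $\mu$ has a regular lift with budget $A=|h_t|$, $B=\|g_t\|_{L^p(\mu_t)}$. Call a particle a survivor if $\tau_-=0$ and $\tau_+=1$, and let $\gamma$ be the law of $(Y_0,Y_1)$ on the survivors. It is a partial plan between $\mu_0,\mu_1$. By (L2), \eqref{e-Ydot} and Minkowski's inequality,
\begin{equation}\label{e-surv}
r(\gamma)\le\int_0^1A,\qquad\|\dd_\ell\|_{L^p(\gamma)}\le\Big\|\int_0^1|\dot Y_t|\,dt\Big\|_{L^p(\eta)}\le\int_0^1B .
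\end{equation}
Since $\int_0^1B\le\|g\|_{L^p(d\mu_t\,dt)}$, the inequality follows.

\step{2} We prove the same inequality for $p=1$. The lift given by the $L^1$ norm may have jumps, so we pass to a slightly larger norm. Since $g\in L^1(d\mu_t\,dt)$, we can choose positive numbers $z_j\uparrow\infty$ with $\int_0^1\!\int(jg_t-z_j)_+\,d\mu_t\,dt\le2^{-j}$. The function $\Psi(z):=\sum_{j\ge1}(z-z_j)_+$ is convex, finite and superlinear, and $\Psi(\lambda g)\in L^1(d\mu_t\,dt)$ for every $\lambda>0$.

For $0<\eps\le1$, the function $\Phi_\eps(z):=z+\eps\Psi(z)$ is as in case (c). Let $B_\eps(t)$ be the corresponding norm $\|g_t\|_{\mu_t}$. Then $B_\eps(t)\le1+\int\Phi_1(g_t)\,d\mu_t$, and $B_\eps(t)\to\|g_t\|_{L^1(\mu_t)}$ for a.e.\ $t$ as $\eps\to0$. So $\int_0^1B_\eps\to\|g\|_{L^1(d\mu_t\,dt)}$.

Propositions \ref{p-dual} and \ref{p-lift}, applied with $\Phi_\eps$, give a regular lift with budget $(|h_t|,B_\eps)$. Since $\Phi_\eps(z)\ge z$, it is also a lift with this budget for the $L^1$ norm. Thus \eqref{e-surv} holds with $B=B_\eps$, and we let $\eps\to0$.

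\step{3} We prove the opposite inequality. Let $\gamma$ be a partial plan with $r(\gamma)$ and $\|\dd_\ell\|_{L^p(\gamma)}$ finite, with remainders $\mu_0^{\circ},\mu_1^{\circ}$, and let $\eps>0$. Apply the selection theorem to the set \eqref{e-paths}, and evaluate the selection at $l=(1+\eps)\dd_\ell(x,y)$. This gives a $\gamma$-measurable family of $(1+\eps)\dd_\ell(x,y)$-Lipschitz paths $\omega^{xy}$ from $x$ to $y$. Consider three groups of particles:
\begin{itemize}
\item particles that follow $\omega^{xy}$ and have $(\tau_-,\tau_+)=(0,1)$, with $(x,y)$ distributed as $\gamma$;
\item particles at rest at $x$ with $(\tau_-,\tau_+)=(0,u)$, with $(x,u)$ distributed as $\mu_0^{\circ}\otimes du$ on $X\times(0,1)$;
\item particles at rest at $y$ with $(\tau_-,\tau_+)=(u,1)$, with $(y,u)$ distributed as $\mu_1^{\circ}\otimes du$ on $X\times(0,1)$.
\end{itemize}
They satisfy (L2) and (L3) with the constants $A=r(\gamma)$ and $B=(1+\eps)\|\dd_\ell\|_{L^p(\gamma)}$. So (L1) defines a curve from $\mu_0$ to $\mu_1$, of which they are a regular lift. Lemma \ref{l-sol} gives a solution with action at most $N(A,B)$. This proves \eqref{e-gbb}.

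If $X$ is geodesic, we can take $\eps=0$ and an optimal $\gamma$. The solution obtained is then a minimizer. On $\R^d$, Lemma \ref{l-sol} provides it with a vector field.

\step{4} We prove the converse statements. Let $p>1$ and $x\ne y$, and take $\mu_0=M\delta_x$, $\mu_1=M\delta_y$ with $M$ large. The partial plans are $\lambda\delta_{(x,y)}$ with $0\le\lambda\le M$, and $W(\mu_0,\mu_1)\le N(0,M^{1/p}\dd(x,y))$. If $W_\ell=W$, there are numbers $\lambda=\lambda(M)$ such that the plan $\lambda\delta_{(x,y)}$ has $W_\ell$-cost at most $N(0,M^{1/p}\dd(x,y))+1/M$. This forces $M-\lambda=O(M^{1/p})$, so $\lambda/M\to1$. It also gives
$$\lambda^{1/p}\dd_\ell(x,y)N(0,1)\le M^{1/p}\dd(x,y)N(0,1)+1/M .$$
Letting $M\to\infty$, we obtain $\dd_\ell(x,y)=\dd(x,y)$.

Suppose now that a solution has action $W(\mu_0,\mu_1)$, and take its lift as in Step 1. Put $R=\int_0^1A$ and $w=\int_0^1B$, so that $N(R,w)\le W(\mu_0,\mu_1)$. Let $\lambda$ be the mass of the survivors. Then $2(M-\lambda)\le R$, and so $\lambda>0$ for large $M$. Assume that no path from $x$ to $y$ has length $\dd(x,y)$. Almost every survivor then travels a strictly longer path, and \eqref{e-surv} gives $\lambda^{1/p}\dd(x,y)<w$.

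If $\lambda=M$, the plan $M\delta_{(x,y)}$ costs strictly less than $N(R,w)$. If $\lambda<M$, a slightly larger $\lambda'$ gives a plan $\lambda'\delta_{(x,y)}$ whose two costs are strictly less than $R$ and $w$. In both cases $W(\mu_0,\mu_1)<N(R,w)$, a contradiction.
\end{proof}

\subsection{Consequences and sharpness}\label{s-cons}

\begin{remark}
Let $X=\R^d$ and $W=W_2^{a,b}$, and let $\mu_0,\mu_1$ have compactly supported densities. The minimizer built in Step 3 has
$$\mu_t=((1-t)x+ty)\#\gamma+(1-t)\mu_0^{\circ}+t\mu_1^{\circ},\qquad h_t=\mu_1^{\circ}-\mu_0^{\circ} .$$
The plan $\gamma$ is optimal between its marginals, so the first term has a density \cite{McCann}. This minimizer thus belongs to the class of competitors of \cite{PR}. We recover the formula proved there, with a minimum in place of the infimum.
\end{remark}

\begin{remark}
Let $X=\R^d$, $1<p<\infty$ and $W=W_p^{a,b}$. The pair $(v,h)$ that realizes \eqref{intro-bb} is unique up to null sets. Indeed, the average of two such pairs solves \eqref{pde}. By \eqref{e-ineq} and strict convexity of $|v|^p$, the two velocities agree $d\mu_t\,dt$-a.e. The equation then determines the source.
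\end{remark}

\begin{remark}\label{r-one}
Part 3 of Theorem \ref{t-curve} fails for $p=1$. On $\R$, with $W=W_1^{1,1}$, the curve $\mu_t=(1-t)\delta_0+t\delta_1$ has speed at most $1$. Take $f\in\FF$ with $\|f\|_\infty=1$, equal to $-1$ near $0$ and to $1$ near $1$. Then \eqref{e-sol} gives $\Pa{h_t,f}=2$, so every solution has $|h_t|\ge2$ for a.e.\ $t$.

On $\R^d$, the statement is restored if $v_t\mu_t$ is replaced by an arbitrary vector measure $j_t$. By mollification and Theorem \ref{t-flat}, the equation $\partial_t\mu_t+\nabla\cdot j_t=h_t$, with $|h_t|+|j_t|$ integrable, implies $|\mu'|(t)\le N(|h_t|,|j_t|)$. Conversely, take a budget with $N(A,B)=|\mu'|$. By \eqref{e-basic} and separability, for a.e.\ $t$ the derivative $\frac d{dt}\Pa{\mu_t,f}$ exists for all $f\in C^1_c(\R^d)$, and is bounded by $A(t)\|f\|_\infty+B(t)\|\nabla f\|_\infty$. The Hahn-Banach and Riesz theorems write it as $\Pa{h_t,f}+\Pa{j_t,\nabla f}$, with $|h_t|\le A(t)$ and $|j_t|\le B(t)$. The selection theorem, applied to unit balls of measures with their weak-$*$ topology, makes this choice measurable in $t$.
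\end{remark}

We next consider the L\'evy-Prokhorov distance $d_P$ between probability measures. By Strassen's theorem \cite[Section 11.6]{Dudley}, $d_P(\mu,\nu)$ is the infimum of the $\eps>0$ for which some coupling of $\mu,\nu$ gives mass at most $\eps$ to $\{\dd>\eps\}$.

\begin{corollary}
A curve of probability measures is $1$-Lipschitz for $d_P$ if and only if
$$|\Pa{\mu_t-\mu_s,f}|\le\int_s^t\Big(2\|f\|_\infty+\int|Df|\,d\mu_u\Big)\,du\qquad\text{for all }f\in\FF\text{ and }s<t.$$
This holds if and only if there is a solution $(\mu,g,h)$ with $g\le1$ and $|h_t|\le2$. On a length space, any two probability measures satisfy
$$d_P(\mu_0,\mu_1)=\inf_{V(\mu_0,\mu_1)}\max\Big\{\frac12\int_0^1|h_t|\,dt,\ \|g\|_{L^\infty(d\mu_t\,dt)}\Big\}.$$
\end{corollary}
\begin{proof}
A coupling as in Strassen's theorem, restricted to $\{\dd\le\eps\}$, shows that the two measures are $(2\eps,\eps)$-close for $p=\infty$. Conversely, such a partial plan can be completed by any coupling of its remainders. Hence $d_P=W$ for $p=\infty$ and $N(r,w)=\max\{|r|/2,|w|\}$. Now apply Theorems \ref{t-flat}, \ref{t-curve} and \ref{t-gbb}.
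\end{proof}

We close with the other normalization of the Wasserstein distance. In the arXiv text of \cite{PR}, the quantity $W_p^p(\tilde\mu,\tilde\nu)$ carries an additional factor $|\tilde\mu|^{p-1}$. By the argument of Remark \ref{r-same}, the functional \eqref{e-T} then becomes
$$\widehat T(\mu_0,\mu_1):=\inf_\gamma\ a^pr(\gamma)^p+b^p|\gamma|^{p-1}w(\gamma)^p .$$
For $p=2$, this cannot always be the infimum of \eqref{e-PRaction}. Indeed, if two distinct compactly supported probability densities are multiplied by $M$, then $\widehat T$ is multiplied by $M^2$, while pure transport has an action of order $M$. The correct action has a mass factor.

\begin{corollary}
Let $1<p<\infty$, and let $\mu_0,\mu_1$ be finite measures on $\R^d$. Then $\widehat T(\mu_0,\mu_1)$ is the infimum of
$$a^p\Big(\int_0^1|h_t|\,dt\Big)^p+b^p\int_0^1|\mu_t|^{p-1}\int|v_t|^p\,d\mu_t\,dt$$
over the solutions in $V(\mu_0,\mu_1)$ that come from a vector field $v$.
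\end{corollary}
\begin{proof}
Let $\gamma$ be the plan of the survivors in Step 1 of the proof of Theorem \ref{t-gbb}. By (L1), $|\gamma|\le|\mu_t|$ for all $t$. By \eqref{e-surv}, $r(\gamma)\le\int_0^1|h_t|\,dt$ and $w(\gamma)^p\le\int_0^1\!\int|v_t|^p\,d\mu_t\,dt$. So the action is at least $\widehat T(\mu_0,\mu_1)$.

For the converse we use the three-phase construction of \cite{PR}. Given a partial plan $\gamma$ with $w(\gamma)<\infty$, remove $\mu_0^{\circ}$ at a constant rate during $[0,\eps]$. Then move $\gamma$ along segments during $[\eps,1-\eps]$, and create $\mu_1^{\circ}$ during $[1-\eps,1]$. The mass equals $|\gamma|$ during the second phase. The action is therefore at most $a^pr(\gamma)^p+b^p(1-2\eps)^{1-p}|\gamma|^{p-1}w(\gamma)^p$, and we let $\eps\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS1} \textsc{E. Abedi, Z. Li, T. Schultz}, Absolutely continuous and BV-curves in 1-Wasserstein spaces, \emph{Calc. Var. Partial Differential Equations} 63 (2024); arXiv:2209.04268.

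\bibitem{ALS2} \textsc{E. Abedi, Z. Li, T. Schultz}, Continuity equation on metric spaces via measure-valued derivations and BV-Wasserstein curves, arXiv:2608.28586.

\bibitem{AS} \textsc{S. Almi, G. E. Sodini}, A Lagrangian superposition principle for the continuity equation with reaction, arXiv:2609.11300.

\bibitem{AGS} \textsc{L. Ambrosio, N. Gigli, G. Savar\'e}, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{AMS} \textsc{L. Ambrosio, A. Mondino, G. Savar\'e}, Nonlinear diffusion equations and curvature conditions in metric measure spaces, \emph{Mem. Amer. Math. Soc.} 262 (2019); arXiv:1509.07273.

\bibitem{AT} \textsc{L. Ambrosio, D. Trevisan}, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, \emph{Anal. PDE} 7 (2014).

\bibitem{BB} \textsc{J.-D. Benamou, Y. Brenier}, A computational fluid mechanics solution to the Monge-Kantorovich mass transfer problem, \emph{Numer. Math.} 84 (2000).

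\bibitem{BCF} \textsc{K. Bredies, M. Carioni, S. Fanzon}, A superposition principle for the inhomogeneous continuity equation with Hellinger-Kantorovich-regular coefficients, arXiv:2007.06964.

\bibitem{CM} \textsc{L. A. Caffarelli, R. J. McCann}, Free boundaries in optimal transport and Monge-Amp\`ere obstacle problems, \emph{Ann. of Math.} 171 (2010).

\bibitem{CRT} \textsc{W. Cao, Z. Ren, X. Tan}, Unbalanced optimal transport via branching diffusion processes, arXiv:2612.09735.

\bibitem{CPSV} \textsc{L. Chizat, G. Peyr\'e, B. Schmitzer, F.-X. Vialard}, Unbalanced optimal transport: dynamic and Kantorovich formulations, \emph{J. Funct. Anal.} 274 (2018); arXiv:1508.05216.

\bibitem{CT} \textsc{N.-P. Chung, T.-S. Trinh}, Duality and quotient spaces of generalized Wasserstein spaces, arXiv:1904.12461.

\bibitem{Dudley} \textsc{R. M. Dudley}, \emph{Real Analysis and Probability}, Cambridge University Press, 2002.

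\bibitem{GH} \textsc{N. Gigli, B.-X. Han}, The continuity equation on metric measure spaces, \emph{Calc. Var. Partial Differential Equations} 53 (2015); arXiv:1406.6350.

\bibitem{Hanin} \textsc{L. G. Hanin}, Kantorovich-Rubinstein norm and its application in the theory of Lipschitz spaces, \emph{Proc. Amer. Math. Soc.} 115 (1992).

\bibitem{Kechris} \textsc{A. S. Kechris}, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kuwada} \textsc{K. Kuwada}, Duality on gradient estimates and Wasserstein controls, \emph{J. Funct. Anal.} 258 (2010).

\bibitem{LMS} \textsc{M. Liero, A. Mielke, G. Savar\'e}, Optimal entropy-transport problems and a new Hellinger-Kantorovich distance between positive measures, \emph{Invent. Math.} 211 (2018); arXiv:1508.07941.

\bibitem{Lis07} \textsc{S. Lisini}, Characterization of absolutely continuous curves in Wasserstein spaces, \emph{Calc. Var. Partial Differential Equations} 28 (2007).

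\bibitem{Lis16} \textsc{S. Lisini}, Absolutely continuous curves in extended Wasserstein-Orlicz spaces, \emph{ESAIM Control Optim. Calc. Var.} 22 (2016).

\bibitem{McCann} \textsc{R. J. McCann}, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997).

\bibitem{PR14} \textsc{B. Piccoli, F. Rossi}, Generalized Wasserstein distance and its application to transport equations with source, \emph{Arch. Ration. Mech. Anal.} 211 (2014).

\bibitem{PR} \textsc{B. Piccoli, F. Rossi}, On properties of the generalized Wasserstein distance, \emph{Arch. Ration. Mech. Anal.} 222 (2016); arXiv:1304.7014.

\bibitem{Smirnov} \textsc{S. K. Smirnov}, Decomposition of solenoidal vector charges into elementary solenoids and the structure of normal one-dimensional currents, \emph{St. Petersburg Math. J.} 5 (1994).

\bibitem{ST} \textsc{E. Stepanov, D. Trevisan}, Three superposition principles: currents, continuity equations and curves of measures, \emph{J. Funct. Anal.} 272 (2017).

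\end{thebibliography}

\end{document}
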